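\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\ulambda}{{\boldsymbol{\lambda}}}
\newcommand{\umu}{{\boldsymbol{\mu}}}
\newcommand{\unu}{{\boldsymbol{\nu}}}
\newcommand{\uemptyset}{{\boldsymbol{\emptyset}}}
\newcommand{\Ug}{\Phi^{e}_{\bf s}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cont}{\operatorname{cont}}
\newtheorem{Th}{Theorem}[subsection]
\newtheorem{lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{exa}[Th]{Example}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}

\begin{document}

\title{Uglov multipartitions and periodic Bruhat chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the generalized Dipper--James--Murphy conjecture for Uglov multipartitions, in every level and for every multicharge. The result holds for all the orders obtained by summing increasing weights over the nodes, and we show by an example that it fails for the dominance order itself. We deduce a version for the ${\bf a}$-function and a construction of the canonical bases in affine type $A$.
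\end{abstract}

\noindent{\small 2020 \textit{Mathematics Subject Classification}: 20C08, 05E10, 17B37.}

\section{Introduction}

An irreducible highest weight $\widehat{\mathfrak{sl}}_e$-module of level $l$ can be realized inside a Fock space, whose basis is the set of $l$-partitions. Its crystal is then labelled by the Uglov $l$-partitions \cite{JMMO,Ug}. The same objects index:
\begin{itemize}
\item the simple modules of Ariki--Koike algebras, through canonical basic sets and cellular structures \cite{GJ,Bo},
\item the simple modules of cyclotomic Cherednik algebras which survive the KZ functor \cite{CGG},
\item for $l=2$, certain unipotent modules of finite unitary groups \cite{GHJ}.
\end{itemize}

These sets depend on a multicharge ${\bf s}\in\Z^l$. Close charges in increasing order give the FLOTW multipartitions, and distant charges give the Kleshchev multipartitions. Dipper, James and Murphy \cite{DJM} predicted that the bipartitions labelling the simple modules in type $B_n$ are those which are extremal among the shapes of the standard tableaux with some given residue sequence. In its generalized form, the conjecture says that the Uglov $l$-partitions are the leading terms of the vectors $f_{i_n}\cdots f_{i_1}\uemptyset$ for a lexicographic order attached to ${\bf s}$.

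The following cases are known. In level one, the statement comes from the ladder construction \cite{LLT}. The FLOTW case is treated in \cite{J04} and \cite[\S 5.7]{GJ}. The Kleshchev case was proved by Ariki and Jacon \cite{AJ} for $l=2$, by Hu \cite{H1} for $e=\infty$, by Hu, Zhou and Wang \cite{H2} for $e=2$, and by Jacon \cite{J18} in general. For an arbitrary multicharge, Jacon \cite{J19} settled the case $l=2$. Both \cite{J18} and \cite{J19} ask for the general case and point out that their arguments do not reach it.

In this paper we prove the conjecture for all $l$, $e$ and ${\bf s}$ (Theorem \ref{main} and Corollary \ref{djm}). We obtain more than was asked, even for $l=2$. The lexicographic order can be replaced by the order given by any weight on nodes which increases along each residue class, and the leading coefficient is $1$ when divided powers are used. All these orders refine a dominance order, so one may hope for a single monomial which is triangular for dominance. Proposition \ref{counter} shows that this is false, already for Kleshchev multipartitions. We end with two consequences. The first is the analogue of the theorem for the ${\bf a}$-function; for $l=2$, such a statement was conjectured in the closing remark of \cite{AJ}. The second is an LLT-type algorithm for every multicharge.

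Our proof does not use the known cases. We first place an Uglov multipartition on a periodic chain in the Bruhat order. We then put prices on the letters of a word in such a way that this chain solves an optimization problem. Two earlier ideas are behind this. The chains are a periodic variant of the defining chains of standard monomial theory \cite{Li}; see \cite{AKT,JL} for related descriptions of Kleshchev multipartitions. The prices are found by inverting a Pitman transform \cite{BBO}, a step which was suggested by the folding of galleries in buildings \cite{GL}. For other links between tropical total positivity and the Bruhat order, see \cite{BEW}.

\section{Several definitions}

Throughout, we fix $l\geq 1$, $e\in\Z_{>1}\sqcup\{\infty\}$ and ${\bf s}=(s_1,\ldots,s_l)\in\Z^l$. We put $I=\Z/e\Z$, or $I=\Z$ if $e=\infty$, and we write $\bar x\in I$ for the class of $x\in\Z$.

\subsection{Nodes of a multipartition}

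Let $\Pi^l(n)$ be the set of $l$-partitions $\ulambda=(\lambda^1,\ldots,\lambda^l)$ of rank $n$. We identify $\ulambda$ with its set of {\it nodes} $(a,b,c)$, where $a\geq1$ and $1\leq b\leq\lambda^c_a$. The {\it content} of $\gamma=(a,b,c)$ is $\cont(\gamma)=b-a+s_c$. If the class of the content is $i$, we say that $\gamma$ has {\it residue} $i$, or is an {\it $i$-node}. The {\it position} of $\gamma$ is the number $\cont(\gamma)-c/l$. Comparing positions amounts to comparing contents, a tie being won by the component of smaller index. The addable and removable nodes of $\ulambda$ have pairwise distinct positions.

\subsection{Beta-sets}

The {\it beta-set} of charge $r\in\Z$ of a partition $\lambda$ is $X=\{\lambda_a-a+r\mid a\geq1\}$. We denote by $\B_r$ the set of these. We speak of the nodes of $X$, where $(a,b)$ has content $b-a+r$, and we write $|X|$ for their number. The empty partition and the partition $(1)$ give
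$$\emptyset_r=\Z_{<r}\qquad\text{and}\qquad \square_r=\Z_{<r-1}\cup\{r\}.$$
There is an addable node of content $x$ exactly when $x-1\in X$ and $x\notin X$, and adding it replaces $x-1$ by $x$. Put $n_X(x)=\sharp\{y\in X\mid y\geq x\}$. Then
\begin{equation}\label{count}
X\text{ has }n_X(x)-n_{\emptyset_r}(x)\text{ nodes of content }x.
\end{equation}
The symbol $\subset$ refers to beta-sets as subsets of $\Z$. For the inclusion, intersection and union of Young diagrams in $\B_r$ we use $\leq$, $\wedge$ and $\vee$. Thus $X\leq X'$ if and only if $n_X\leq n_{X'}$.

Let $Y\in\B_{r-1}$ and $Y'\in\B_{r+1}$ with $Y\subset Y'$, and write $Y'\setminus Y=\{y_1<y_2\}$. Exactly two elements $X$ of $\B_r$ satisfy $Y\subset X\subset Y'$, namely $X^-=Y\cup\{y_1\}$ and $X^+=Y\cup\{y_2\}$. We have $X^-<X^+$ and
\begin{equation}\label{lifts}
n_{X^-}=\Big\lfloor\frac{n_Y+n_{Y'}}2\Big\rfloor,\qquad n_{X^+}=\Big\lceil\frac{n_Y+n_{Y'}}2\Big\rceil .
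\end{equation}

\subsection{Orders on multipartitions}\label{orders}

\begin{Def}
A function $\psi:\Z\times\{1,\ldots,l\}\to\R$ is an {\it admissible weight} if $\psi(x,c)<\psi(x',c')$ whenever $\bar x=\bar x'$ and $x-c/l<x'-c'/l$. We then put
$$\Psi(\ulambda)=\sum_{\gamma=(a,b,c)\in\ulambda}\psi(\cont(\gamma),c).$$
\end{Def}

The {\it boundary sequence} of $\ulambda$ is the list, in decreasing order, of the numbers $\lambda^c_a-a+s_c-c/l$ with $a\geq1$ and $1\leq c\leq l$. We write $\umu\prec_{\bf s}\ulambda$ if the boundary sequence of $\umu$ is lexicographically smaller than that of $\ulambda$. For $l=2$, this is the order of \cite{J19}.

\begin{lemma}\label{lex}
Let $n\geq1$. The weight $\psi(x,c)=(n+1)^{lx-c}$ is admissible, and for $\ulambda,\umu\in\Pi^l(n)$ we have $\umu\prec_{\bf s}\ulambda$ if and only if $\Psi(\umu)<\Psi(\ulambda)$.
\end{lemma}
\begin{proof}
By \eqref{count}, the greatest number which belongs to only one of the two boundary sequences is the greatest position at which $\ulambda$ and $\umu$ have different numbers of nodes. It belongs to the sequence of the multipartition having more nodes there. These numbers of nodes are the digits of $\Psi$ in base $n+1$.
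\end{proof}

Assume that $\ulambda$ and $\umu$ have the same number of $i$-nodes for each $i$. The {\it dominance order} is defined by $\umu\unlhd_{\bf s}\ulambda$ if, for all $i\in I$ and $p\in\R$, $\umu$ has at most as many $i$-nodes of position $\geq p$ as $\ulambda$. For $\umu\neq\ulambda$, this holds if and only if $\Psi(\umu)<\Psi(\ulambda)$ for every admissible weight. In one direction, match the nodes of each residue in decreasing order. In the other, add a small positive multiple of the position to the indicator function of the $i$-nodes of position $\geq p$.

\section{Uglov multipartitions}

\subsection{Definition}

Let $\mathcal F_n$ be the $\mathbb C$-vector space with basis $\Pi^l(n)$. The Fock space $\bigoplus_n\mathcal F_n$ is a module over $\widehat{\mathfrak{sl}}_e$ (over $\mathfrak{sl}_\infty$ if $e=\infty$). The divided powers $f_i^{(a)}=f_i^a/a!$ of the Chevalley generators act by
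\begin{equation}\label{action}
f_i^{(a)}\ulambda=\sum\umu,
\end{equation}
where the sum is over the $\umu\supset\ulambda$ such that $\umu\setminus\ulambda$ consists of $a$ nodes of residue $i$. The vectors $f_{i_n}\cdots f_{i_1}\uemptyset$ span an irreducible highest weight module $V_{\bf s}$.

List the addable and removable $i$-nodes of $\ulambda$ by increasing position. As long as a removable node is immediately followed by an addable one, erase the two. The last addable node that remains, if there is one, is the {\it good addable $i$-node}. The set $\Ug(n)$ of {\it Uglov $l$-partitions} of rank $n$ consists of the $l$-partitions obtained from $\uemptyset$ by adding $n$ good nodes in succession. They are the vertices of the crystal of $V_{\bf s}$ (see \cite{JMMO,Ug} or \cite[Ch. 6]{GJ}). The only consequence of this needed for the main theorem is
\begin{equation}\label{dim}
\dim(V_{\bf s}\cap\mathcal F_n)=\sharp\,\Ug(n).
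\end{equation}

Given a function $\chi:\Pi^l(n)\to\R$, we say that $\ulambda$ {\it leads} a vector of $\mathcal F_n$ if $\ulambda$ occurs in it and every other $\umu$ occurring in it satisfies $\chi(\umu)<\chi(\ulambda)$.

\begin{lemma}\label{converse}
If each element of $\Ug(n)$ leads a vector of $V_{\bf s}\cap\mathcal F_n$, then no other $l$-partition does.
\end{lemma}
\begin{proof}
Vectors led by distinct $l$-partitions are linearly independent. We conclude by \eqref{dim}.
\end{proof}

\subsection{Periodic chains}

In this subsection $e$ is finite.

\begin{Def}
A {\it periodic chain} is a family $X_r(u)\in\B_r$, indexed by $r\in\Z$ and $u\in\R$, such that:
\begin{itemize}
\item[(C1)] $X_r(u)\subset X_{r+1}(u)$ for all $r$ and $u$;
\item[(C2)] for each $r$, the map $u\mapsto X_r(u)$ is a right-continuous step function with finitely many jumps, nondecreasing for $\leq$, and equal to $\emptyset_r$ for $u\ll0$;
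\item[(C3)] $X_{r+e}(u-e)=X_r(u)+e$ for all $r$ and $u$.
\end{itemize}
We say that $\ulambda$ {\it lies on} the chain if $X_{s_c}(-c/l)$ is the beta-set of charge $s_c$ of $\lambda^c$ for $c=1,\ldots,l$.
\end{Def}

For fixed $u$, the flag $(X_r(u))_{r\in\Z}$ encodes a permutation of $\Z$, and (C2) says that these permutations increase with $u$ in the Bruhat order. We write $X_r(\infty)$ for the value of $X_r(u)$ when $u\gg0$. We write $X_r^-(u)<X_r^+(u)$ for the two beta-sets between $X_{r-1}(u)$ and $X_{r+1}(u)$. One of them is $X_r(u)$. By \eqref{lifts}, both are nondecreasing functions of $u$.

\subsection{Main result}

\begin{Th}\label{main}
Let $l\geq1$, $e\in\Z_{>1}\sqcup\{\infty\}$ and ${\bf s}\in\Z^l$, and let $\psi$ be an admissible weight. For $\ulambda\in\Pi^l(n)$, the following are equivalent.
\begin{itemize}
\item[(a)] $\ulambda\in\Ug(n)$.
\item[(b)] There exist $i_1,\ldots,i_N\in I$, positive integers $a_1,\ldots,a_N$ and integers $c_{\ulambda,\umu}\geq0$ such that
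$$f_{i_N}^{(a_N)}\cdots f_{i_1}^{(a_1)}\uemptyset=\ulambda+\sum_{\Psi(\umu)<\Psi(\ulambda)}c_{\ulambda,\umu}\,\umu .$$
\item[(c)] $\ulambda$ leads a vector of $V_{\bf s}\cap\mathcal F_n$ with respect to $\Psi$.
\end{itemize}
If $e$ is finite, they are also equivalent to:
\begin{itemize}
\item[(d)] $\ulambda$ lies on a periodic chain.
\end{itemize}
\end{Th}

By Lemma \ref{lex}, this contains the generalized Dipper--James--Murphy conjecture; see \S\ref{refo}.

\section{Proof of the main result}

The implication (a)$\Rightarrow$(d) is proved in \S\ref{tochain}. The main work is (d)$\Rightarrow$(b), which rests on Proposition \ref{real}. Until \S\ref{theproof}, we assume that $e$ is finite.

\subsection{From Uglov multipartitions to chains}\label{tochain}

\begin{Prop}\label{chain}
Every Uglov $l$-partition lies on a periodic chain.
\end{Prop}
\begin{proof}
The empty $l$-partition lies on the constant chain $X_r(u)=\emptyset_r$. Assume that $\ulambda$ lies on a chain $X$, and let $\gamma$ be its good addable $i$-node, of position $p$. Let $q$ be the smallest position greater than $p$ of an addable or removable $i$-node of $\ulambda$, with $q=\infty$ if there is none.

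If $q$ is finite, the node of position $q$ is removable. Indeed, its predecessor in the list is $\gamma$, which is addable and is never erased. If this node were addable, it would never be erased either, and $\gamma$ would not be the last remaining addable node.

Define $\widetilde X_r(u)$ by adding to $X_r(u)$ all its addable nodes whose content $x$ satisfies $\bar x=i$ and $p\leq x+u<q$. At $(r,u)=(s_c,-c/l)$, the number $x+u$ is the position of the node. So $\ulambda\cup\{\gamma\}$ lies on $\widetilde X$, provided that $\widetilde X$ is a periodic chain.

The operation which replaces $x-1$ by $x$ when possible preserves inclusions of subsets of $\Z$. The pairs $\{x-1,x\}$ with $\bar x=i$ are disjoint, since $e\geq2$. This gives (C1), and (C3) is clear. For fixed $r$, only finitely many contents $x$ are concerned, each of them for $u\in[p-x,q-x)$. This gives (C2), except for monotonicity.

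Fix $r$ and $x$ with $\bar x=i$, and put
$$n(u)=n_{X_r(u)}(x),\qquad n'(u)=\min\big(n_{X_r(u)}(x-1),\ n_{X_r(u)}(x+1)+1\big).$$
Both functions are nondecreasing. We have $n'(u)=n(u)+1$ if $X_r(u)$ has an addable node of content $x$, and $n'(u)=n(u)$ otherwise. Hence $n_{\widetilde X_r(u)}(x)$ equals $n'(u)$ on $[p-x,q-x)$ and $n(u)$ elsewhere. It is therefore enough to show that $n'(q-x)=n(q-x)$ when $q$ is finite.

Let $x_1$ and $c$ be the content and the component of the removable node of position $q$, and put $k=x-x_1\in e\Z$. By (C3),
$$X_{s_c+k}(q-x)=X_{s_c}(-c/l)+k,$$
and this set contains $x$ but not $x-1$. By (C1), it is comparable with $X_r(q-x)$ for inclusion. So $X_r(q-x)$ cannot contain $x-1$ without containing $x$, as required.
\end{proof}

\subsection{Priced words}\label{priced}

A {\it piecewise affine} function on $\R$ is understood to be continuous with finitely many pieces, and a dot denotes its right derivative. We will use the following fact.
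\begin{itemize}
\item[(E)] Let $F$ be the maximum of finitely many piecewise affine functions. For all but finitely many $u$, each of these functions which attains the maximum at $u$ has slope $\dot F(u)$ at $u$.
\end{itemize}

Fix, for each $i\in I$, a piecewise affine increasing bijection $\varphi_i:\R\to\R$. For $x\in\Z$ and $X\in\B_r$, put
$$w_u(x)=\varphi_{\bar x}(x+u),\qquad W_u(X)=\sum_{\gamma\text{ node of }X}w_u(\cont(\gamma)).$$
Then $W_{u-e}(X+e)=W_u(X)$. Let $D_u(X)$ be the right derivative of $u\mapsto W_u(X)$. If $X<X'$, then $D_u(X)<D_u(X')$. With the notation of \eqref{lifts}, we also have
\begin{equation}\label{additive}
W_u(Y)+W_u(Y')+w_u(r)=W_u(X^-)+W_u(X^+).
\end{equation}
This follows from \eqref{count}, because $n_Y+n_{Y'}=n_{X^-}+n_{X^+}$ and $n_{\emptyset_{r-1}}+n_{\emptyset_{r+1}}-2n_{\emptyset_r}$ is the indicator function of $\{r\}$.

A {\it priced word} is a finite sequence $\tau=((i_1,\theta_1),\ldots,(i_N,\theta_N))$ of elements of $I\times\R$. A {\it $\tau$-tableau} from $X$ to $X'$ is a sequence
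$$X=Z_0\leq Z_1\leq\cdots\leq Z_N=X'$$
in which all the nodes added at step $k$ have residue $i_k$. Since $e\geq 2$, these nodes are addable nodes of $Z_{k-1}$. So only finitely many $\tau$-tableaux start at a given $X$. The {\it type} of the tableau is $(a_1,\ldots,a_N)$, where $a_k=|Z_k|-|Z_{k-1}|\geq0$, and its {\it price} is $\sum_k a_k\theta_k$. Let $p_\tau(X,X')$ be the least price of a $\tau$-tableau from $X$ to $X'$, or $+\infty$ if there is none. For $X\in\B_r$, put $p_\tau(X)=p_\tau(\emptyset_r,X)$. We define
$$F^\tau_r(u)=\max_{X\in\B_r}\big(W_u(X)-p_\tau(X)\big),$$
and we say that $X$ is {\it optimal} at $u$ if it attains this maximum.

\begin{Def}
The priced word $\tau$ {\it realizes} a periodic chain if, for each $r$, the beta-set $X_r(u)$ is the only optimal element of $\B_r$ at $u$, for all but finitely many $u$.
\end{Def}

\begin{lemma}\label{lattice}
\begin{enumerate}
\item If $p_\tau(X)$ is finite, then one of the cheapest $\tau$-tableaux from $\emptyset_r$ to $X$ contains all the others at each step.
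\item If $\tau$ realizes a periodic chain and $u$ is not a jump of $X_r$, then $X_r(u)$ is the only optimal element of $\B_r$ at $u$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $(Z_k)$ and $(Z'_k)$ are $\tau$-tableaux starting at $\emptyset_r$, then so are $(Z_k\wedge Z'_k)$ and $(Z_k\vee Z'_k)$, and the sum of the two prices is unchanged. Hence the cheapest tableaux ending at $X$ are closed under $\vee$, which gives (1). In the same way, the optimal elements at $u$ are closed under $\wedge$ and $\vee$.

In (2), $X=X_r(u)$ is optimal at all $t\neq u$ near $u$, hence also at $u$. If another element is optimal at $u$, then there is an optimal $X'$ with $X'>X$ or $X'<X$. In the first case, $X'$ does strictly better than $X$ at all $t>u$. In the second case, it does so at all $t<u$. Both are impossible.
\end{proof}

\subsection{An exchange relation}

To a periodic chain we attach the piecewise affine functions
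$$F_r(u)=\int_{-\infty}^uD_t(X_r(t))\,dt,\qquad h_r(u)=F_{r-1}(u)+F_{r+1}(u)-2F_r(u)+w_u(r).$$
Put $\rho_r(u)=D_u(X^+_r(u))-D_u(X^-_r(u))$, which is positive. By \eqref{additive},
\begin{equation}\label{slope}
\dot h_r(u)=\begin{cases}\rho_r(u)&\text{if }X_r(u)=X_r^-(u),\\ -\rho_r(u)&\text{if }X_r(u)=X_r^+(u).\end{cases}
\end{equation}
If $\tau$ realizes the chain, then $F_r^\tau=F_r$. Indeed, both functions vanish for $u\ll0$, and they have the same slopes by (E). The next result solves the optimization problem when the first node is given for free.

\begin{Prop}\label{exchange}
Assume that $\tau$ realizes a periodic chain. Fix $r$ and put
$$G(u)=\max_{X\in\B_r}\big(W_u(X)-p_\tau(\square_r,X)\big).$$
For all but finitely many $u$, each $X$ attaining this maximum is $X_r^-(u)$ or $X_r^+(u)$. Moreover, for all $u$,
$$G(u)=F_r(u)+\max_{t\leq u}h_r(t).$$
\end{Prop}
\begin{proof}
Fix $u$ such that $Y=X_{r-1}(u)$, $X_r(u)$ and $Y'=X_{r+1}(u)$ are the only optimal elements of their respective charges. This excludes finitely many values. We drop $u$ from the notation when convenient.

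\medskip\noindent{\it Step 1: tableaux and minors.}
Let $K$ be the fraction field of the ring of finite sums $\sum_{z\in\R}c_zT^z$ with $c_z\in\mathbb Q$. The largest exponent defines a degree function on $K$, with $\deg0=-\infty$. Take $L$ so large that all the beta-sets in the $\tau$-tableaux starting at $\emptyset_{r-1}$, $\emptyset_r$, $\square_r$ or $\emptyset_{r+1}$ lie between $\Z_{<-L}$ and $\Z_{\leq L}$. We identify these beta-sets with their intersections with $[-L,L]$.

Let $(\epsilon_x)_{-L\leq x\leq L}$ be the standard basis of $K^{2L+1}$. Define $g_k$ by
$$g_k\epsilon_{x-1}=\epsilon_{x-1}+T^{w_u(x)-\theta_k}\epsilon_x\qquad\text{if }-L<x\leq L\text{ and }\bar x=i_k,$$
the other basis vectors being fixed. Put $g=g_N\cdots g_1$. On the standard basis of an exterior power, $g_k$ acts by adding $i_k$-nodes in all possible ways, and no sign appears. So, if $Z$ is one of the four initial sets, the minor of $g$ with columns $Z$ and rows $Z'$ is
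$$\Delta(Z,Z')=\sum T^{W_u(Z')-W_u(Z)-\text{price}},$$
where the sum is over the $\tau$-tableaux from $Z$ to $Z'$. It has nonnegative coefficients, and its degree is $W_u(Z')-W_u(Z)-p_\tau(Z,Z')$.

\medskip\noindent{\it Step 2: the two candidates.}
Let $\mathcal O\subset K$ be the ring of elements of degree $\leq0$. Its residue field is $\mathbb Q$. For a subspace $U$ of $K^{2L+1}$, let $\overline U$ be the image of $U\cap\mathcal O^{2L+1}$ in $\mathbb Q^{2L+1}$. Then $\overline U$ has the same dimension as $U$, and its nonzero Pl\"ucker coordinates correspond to the Pl\"ucker coordinates of $U$ of maximal degree. To see this, take the basis of $U$ which is the identity matrix on the rows of a coordinate of maximal degree. By Cramer's rule, it is an $\mathcal O$-basis of $U\cap\mathcal O^{2L+1}$.

Let $U_Z$ be the span of the columns of $g$ indexed by $Z$. We have $U_{\emptyset_{r-1}}\subset U_{\square_r}\subset U_{\emptyset_{r+1}}$. By the choice of $u$, reducing these spaces gives
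$$\langle\epsilon_y\mid y\in Y\rangle\subset\overline U_{\square_r}\subset\langle\epsilon_y\mid y\in Y'\rangle .$$
So the only coordinates of $U_{\square_r}$ which can have maximal degree are $X^-$ and $X^+$. This is the first assertion.

\medskip\noindent{\it Step 3: the relation.}
Apply the Desnanot--Jacobi identity to the submatrix of $g$ with rows $Y'$ and columns $\emptyset_{r+1}$, using the two rows in $Y'\setminus Y$ and the columns $r-1$ and $r$. It reads
$$\Delta(\emptyset_r,X^-)\,\Delta(\square_r,X^+)=\Delta(\emptyset_r,X^+)\,\Delta(\square_r,X^-)+\Delta(\emptyset_{r-1},Y)\,\Delta(\emptyset_{r+1},Y').$$
Put $\alpha_\pm=W_u(X^\pm)-p_\tau(X^\pm)$ and $\beta_\pm=W_u(X^\pm)-p_\tau(\square_r,X^\pm)$. Thus $F_r=\max(\alpha_-,\alpha_+)$ and $G=\max(\beta_-,\beta_+)$. There is no cancellation on the right-hand side of the identity. Taking degrees and adding $w_u(r)=W_u(\square_r)$, we get
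\begin{equation}\label{trop}
\alpha_-+\beta_+=\max(\alpha_++\beta_-,\ 2F_r+h_r).
\end{equation}
In particular, $\alpha_-$ and $\beta_+$ are finite. Put $H=G-F_r$. Since $F_r+G\geq\alpha_-+\beta_+$, we have $H\geq h_r$. We distinguish two cases.
\begin{itemize}
\item Assume that $X_r=X^+$, so that $\alpha_+>\alpha_-$. Then \eqref{trop} gives $\beta_+>\beta_-$, and $F_r+G=\alpha_++\beta_+>2F_r+h_r$. So $H>h_r$, and $G$ is attained at $X_r$.
\item Assume that $X_r=X^-$, so that $\alpha_->\alpha_+$, and that $H>h_r$. If we had $G=\beta_+$, the left-hand side of \eqref{trop} would exceed both terms on the right. So $G$ is again attained at $X_r$.
\end{itemize}

\medskip\noindent{\it Step 4: conclusion.}
We now let $u$ vary and use (E), omitting finitely many values. Where $H>h_r$, the maximum $G$ is attained at $X_r$, so $\dot H=0$. Where $H=h_r$, we have $X_r=X^-$, so $\dot H\in\{0,\rho_r\}$. By continuity, $H\geq h_r$ everywhere, $H$ is nondecreasing, and $H$ is locally constant on the set where $H>h_r$.

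For $u\ll0$, adding a node is never profitable. Then $F_{r-1}$, $F_r$ and $F_{r+1}$ vanish, and $H(u)=w_u(r)=h_r(u)$. Finally, for $t\leq u$ we have $h_r(t)\leq H(t)\leq H(u)$, with equalities for the last $t\leq u$ such that $H(t)=h_r(t)$. Hence $H(u)=\max_{t\leq u}h_r(t)$.
\end{proof}

\subsection{Realization of a chain}

\begin{Prop}\label{real}
Every periodic chain is realized by a priced word.
\end{Prop}
\begin{proof}
We use induction on the {\it size} $\sum_{r=0}^{e-1}|X_r(\infty)|$ of the chain. The chain of size $0$ is realized by the empty word. Assume that the size is positive.

\medskip\noindent{\it Step 1: there is an $r$ with $X_r(\infty)=X_r^+(\infty)$.}
Let $y_k$ be the element of $X_{k+1}(\infty)\setminus X_k(\infty)$. If there were no such $r$, the sequence $(y_k)$ would be increasing. By (C3), $y_{k+e}=y_k+e$, so $y_k=k+d$ for a constant $d$. As $y_k\in X_r(\infty)$ exactly when $k<r$, we would get $X_r(\infty)=\Z_{<r+d}$. This forces $d=0$, and the size would be $0$.

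Fix such an $r$, and write $h=h_r$ and $\rho=\rho_r$. By \eqref{slope}, $h$ has a constant negative slope for $u\gg0$. For $u\ll0$ it equals $w_u(r)$. So $h$ tends to $-\infty$ at both ends, and we can define
$$\theta=\max_{t\in\R}h(t),\qquad M(u)=\max_{t\geq u}h(t),\qquad J=\{u\in\R\mid\dot M(u)<0\}.$$
The function $M$ is piecewise affine and nonincreasing, and it is locally constant on the set where $M>h$. The set $J$ is a finite union of intervals $[a,b)$. It contains all $u\gg0$ and no $u\ll0$. On $J$ we have $M=h$, hence $X_r=X_r^+$ and $\dot M=-\rho$ by \eqref{slope}.

\medskip\noindent{\it Step 2: a smaller chain.}
Put $X'_r(u)=X_r^-(u)$ for $u\in J$ and $X'_r(u)=X_r(u)$ for $u\notin J$. Extend this to all the charges congruent to $r$ by (C3), and put $X'_k=X_k$ for the other charges $k$. Since $e\geq2$, the charges $r\pm1$ are unchanged. So (C1), (C3) and all of (C2) except the monotonicity of $X'_r$ are clear.

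Fix $u$, and let $t<u$ be close enough to $u$. We must show that $X'_r(t)\leq X'_r(u)$. If $X'_r(t)=X^-_r(t)$, then $X'_r(t)\leq X_r^-(u)\leq X'_r(u)$. Otherwise, $[t,u)$ does not meet $J$, and $X_r=X_r^+$ on this interval. Then $M$ is constant and $h$ is strictly decreasing on $[t,u]$, so that
$$M(u)=M(t)\geq h(t)>h(u).$$
Hence $u\notin J$, and $X'_r(t)=X_r(t)\leq X_r(u)=X'_r(u)$.

Thus $X'$ is a periodic chain. Its size is smaller, because $X'_r(\infty)=X^-_r(\infty)<X_r(\infty)$. By induction, it is realized by a priced word $\tau'$. We mark with a prime the functions attached to $X'$ and $\tau'$. The function $\dot F'_r-\dot F_r$ equals $-\rho$ on $J$ and $0$ elsewhere, so it equals $\dot M$. Since $M(u)=\theta$ for $u\ll0$, we obtain
$$F'_r=F_r+M-\theta,\qquad h'_r=h+2\theta-2M .$$
We claim that, for all $u$,
\begin{equation}\label{pitman}
\max\Big(\theta,\ \max_{t\leq u}h'_r(t)\Big)=2\theta-M(u).
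\end{equation}
For $t\leq u$ we have $h'_r(t)\leq2\theta-M(t)\leq2\theta-M(u)$, and also $\theta\leq 2\theta-M(u)$. If $M(u)=\theta$, this proves the claim. If $M(u)<\theta$, then $h$ attains its maximum before $u$, so there is a last $t\leq u$ with $h(t)=M(t)$. The function $M$ is constant on $[t,u]$, and therefore $h'_r(t)=2\theta-M(u)$. The claim follows.

\medskip\noindent{\it Step 3: the new letter.}
Let $\tau$ be the word $\tau'$ preceded by the letter $(\bar r,\theta)$. We show that $\tau$ realizes $X$. If $\bar k\neq\bar r$, then $\emptyset_k$ has no addable node of residue $\bar r$. So $p_\tau=p_{\tau'}$ on $\B_k$, and there is nothing to prove for this charge. By periodicity, it remains to consider the charge $r$. On $\B_r$ we have
$$p_\tau(Z)=\min\big(p_{\tau'}(Z),\ \theta+p_{\tau'}(\square_r,Z)\big).$$
Proposition \ref{exchange}, applied to $\tau'$, and \eqref{pitman} now give
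$$F_r^\tau=\max(F'_r,\ G'-\theta)=F'_r+(2\theta-M)-\theta=F_r .$$
For all but finitely many $u$, an element $Z$ which is optimal for $\tau$ either equals $X'_r(u)$ or attains $G'(u)$. In both cases $Z\in\{X_r^-(u),X_r^+(u)\}$. By (E), we also have $D_u(Z)=\dot F_r(u)=D_u(X_r(u))$. Since $\rho(u)>0$, it follows that $Z=X_r(u)$.
\end{proof}

\begin{exa}
Let $e=3$, and choose the $\varphi_i$ so that $w_u(1)=w_u(2)=u$. Consider the following chain, written with partitions: $X_0$ is always empty, $X_1$ jumps to $(1)$ at $u=0$ and to $(2)$ at $u=2$, and $X_2$ jumps to $(1,1)$ at $u=1$. Take $r=1$. The function $h_1$ is successively equal to $u$, $-u$, $u-2$ and $2-u$, with breaks at $0$, $1$ and $2$. So $\theta=0$ and $J=[2,\infty)$, and the first step removes the second jump of $X_1$. Two more steps give $\tau=((1,0),(2,2),(1,0))$. As expected,
$$F_1^\tau(u)=\max(0,\,u,\,2u-2),\qquad F_2^\tau(u)=\max(0,\,u-2,\,2u-2).$$
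\end{exa}

\subsection{The proof}\label{theproof}

We now prove Theorem \ref{main}. Assume first that $e$ is finite. Proposition \ref{chain} gives (a)$\Rightarrow$(d), and (b)$\Rightarrow$(c) is trivial. Once (d)$\Rightarrow$(b) is known, Lemma \ref{converse} gives (c)$\Rightarrow$(a).

So let $\ulambda$ lie on a periodic chain. Replacing $X_r(u)$ by $X_r(u+\varepsilon)$ for a small $\varepsilon>0$, we may assume that $-c/l$ is not a jump of $X_{s_c}$, for each $c$. Since $\psi$ is admissible, we can choose the functions $\varphi_i$ of \S\ref{priced} so that
$$\varphi_{\bar x}(x-c/l)=\psi(x,c)\qquad\text{whenever }|x-s_c|\leq n .$$
We identify the component $\mu^c$ of an $l$-partition with its beta-set of charge $s_c$. Then $\Psi(\umu)=\sum_cW_{-c/l}(\mu^c)$ for all $\umu\in\Pi^l(n)$.

Let $\tau=((i_1,\theta_1),\ldots,(i_N,\theta_N))$ realize the chain, and put $p_\tau(\umu)=\sum_cp_\tau(\mu^c)$. By Lemma \ref{lattice}(2), $\lambda^c$ is the only optimal element of $\B_{s_c}$ at $-c/l$. Summing over $c$, we find that $p_\tau(\ulambda)$ is finite and that
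\begin{equation}\label{strict}
\Psi(\umu)-p_\tau(\umu)<\Psi(\ulambda)-p_\tau(\ulambda)\qquad\text{for all }\umu\in\Pi^l(n)\setminus\{\ulambda\}.
\end{equation}
For each $c$, let $(Z^c_k)$ be the greatest among the cheapest $\tau$-tableaux from $\emptyset_{s_c}$ to $\lambda^c$, given by Lemma \ref{lattice}(1). Let $(a_1,\ldots,a_N)$ be the sum of the types of these $l$ tableaux, and put
$$A=f_{i_N}^{(a_N)}\cdots f_{i_1}^{(a_1)}\uemptyset .$$
By \eqref{action}, the coefficient of $\umu$ in $A$ is the number of $l$-tuples of $\tau$-tableaux from $\uemptyset$ to $\umu$ whose types add up to $(a_1,\ldots,a_N)$. Every such tuple has total price $\sum_ka_k\theta_k=p_\tau(\ulambda)$.

If $\umu\neq\ulambda$ occurs in $A$, we thus have $p_\tau(\umu)\leq p_\tau(\ulambda)$, and \eqref{strict} gives $\Psi(\umu)<\Psi(\ulambda)$. Next, consider such a tuple ending at $\ulambda$. Each of its tableaux is a cheapest one, so it is contained in the corresponding $(Z^c_k)$. After step $k$, both tuples have $a_1+\cdots+a_k$ nodes in total. They are therefore equal, and the coefficient of $\ulambda$ is $1$. Omitting the factors with $a_k=0$, we obtain (b).

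Finally, let $e=\infty$. Choose an interval of $\Z$ containing all the $[s_c-n,s_c+n]$, and an integer $e'$ larger than its cardinality. Modify $\psi$ outside this interval to make it admissible for $e'$. Distinct contents in the interval have distinct residues modulo $e'$. So (a), (b) and (c) have the same meaning for $e'$ as for $\infty$, and the theorem is proved.\qed

\subsection{Reformulation}\label{refo}

The {\it residue sequence} of a standard tableau with $n$ entries is $(i_1,\ldots,i_n)$, where $i_k$ is the residue of the node containing $k$. The coefficient of $\umu$ in $f_{i_n}\cdots f_{i_1}\uemptyset$ is the number of standard $\umu$-tableaux with this residue sequence. So Theorem \ref{main} and Lemma \ref{lex} give the following statement. For $l=2$, the equivalence of (1) and (2) is the main theorem of \cite{J19}.

\begin{Cor}[Generalized Dipper--James--Murphy conjecture]\label{djm}
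For all $l$, $e$ and ${\bf s}$, and for $\ulambda\in\Pi^l(n)$, the following are equivalent.
\begin{enumerate}
\item $\ulambda\in\Ug(n)$.
\item There exist $i_1,\ldots,i_n\in I$ such that $f_{i_n}\cdots f_{i_1}\uemptyset=c_{\ulambda,\ulambda}\ulambda+\sum_{\umu\prec_{\bf s}\ulambda}c_{\ulambda,\umu}\umu$ with $c_{\ulambda,\ulambda}\neq0$.
\item There is a standard $\ulambda$-tableau whose residue sequence is not that of any standard $\umu$-tableau with $\ulambda\prec_{\bf s}\umu$.
\end{enumerate}
\end{Cor}

\subsection{The dominance order}

The monomial constructed above depends on $\psi$. By \S\ref{orders}, a monomial which works for all admissible weights would involve only $l$-partitions $\umu\unlhd_{\bf s}\ulambda$. We show that such a monomial need not exist.

\begin{Prop}\label{counter}
Let $4\leq e\leq\infty$ and ${\bf s}=(-1,0,0,-1,-1,1,0,0)$. Then
$$\ulambda=\big((2),(2,2),(1),(2),\emptyset,\emptyset,(1),\emptyset\big)$$
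belongs to $\Ug(10)$. Every vector $f_{i_{10}}\cdots f_{i_1}\uemptyset$ in which $\ulambda$ occurs also involves some $\umu$ such that
\begin{equation}\label{violation}
|\mu^1|+\cdots+|\mu^d|>|\lambda^1|+\cdots+|\lambda^d|\quad\text{for some }d,
\end{equation}
and this $\umu$ does not satisfy $\umu\unlhd_{\bf s}\ulambda$.
\end{Prop}
\begin{proof}
Add good nodes of residues $0,-1,-1,-1,1,0,0,0,0,0$ to $\uemptyset$. They go to the components $2,1,2,4,2,1,2,3,4,7$, and the result is $\ulambda$.

Consider a standard $\ulambda$-tableau. Let $y_1<y_2<y_3$ be its entries of content $-1$, let $z_1<\cdots<z_6$ be those of content $0$, and let $t$ be the entry of content $1$. Each node of content $-1$ has a node of content $0$ to its right, and $t$ lies in the square $\lambda^2$. Hence
$$y_1<z_4,\qquad y_2<z_5,\qquad y_3<z_6,\qquad z_1<t<z_6 .$$
In each of the following cases, we place the entries in a standard tableau of another shape $\umu$ without changing their contents. A slash separates two rows of a component.
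\begin{itemize}
\item Assume that $y_1<z_k<t$ for some $k$, so that $k\leq5$. Put $y_1z_kt$ in component $1$, $y_2z_6$ in component $4$ and $y_3$ in component $5$. Put the four remaining entries in the components $2$, $3$, $7$ and $8$. Then $|\mu^1|=3>2$.
\item Assume that there is no such $k$ and that $z_2<y_3$. Since $z_1<t$, we have $z_1<y_1$. Take
$$(y_1z_5,\ \ z_1t/y_2z_6,\ \ z_2/y_3,\ \ \emptyset,\ \ \emptyset,\ \ \emptyset,\ \ z_3,\ \ z_4).$$
Then \eqref{violation} holds for $d=3$, where it reads $8>7$.
\item Assume that $y_3<z_2$. Take
$$(y_1z_3,\ \ z_1,\ \ z_2,\ \ y_2z_4,\ \ y_3z_5,\ \ t/z_6,\ \ \emptyset,\ \ \emptyset).$$
Then \eqref{violation} holds for $d=6$, where it reads $10>9$.
\end{itemize}
All the nodes involved have content $-1$, $0$ or $1$, so nodes of the same residue are ordered by their components. Therefore \eqref{violation} is incompatible with $\umu\unlhd_{\bf s}\ulambda$.
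\end{proof}

\begin{Rem}
For finite $e$, the same proof applies after adding to the charges multiples of $e$ which decrease rapidly with $c$. Then $\ulambda$ is a Kleshchev multipartition, and \eqref{violation} shows that triangularity fails for the usual dominance order as well. Appending empty components of charge $0$ gives examples in every level $l\geq8$. We do not know the smallest level in which such an example exists.
\end{Rem}

\section{Consequences}

\subsection{The ${\bf a}$-function}

Let ${\bf m}=(m_1,\ldots,m_l)\in\R^l$ be such that
\begin{equation}\label{m}
0<(m_c-s_c)-(m_{c'}-s_{c'})<e\qquad\text{for all }c<c' .
\end{equation}
Let $\kappa_1(\ulambda)\geq\kappa_2(\ulambda)\geq\cdots$ be the numbers $\lambda^c_a-a+m_c$, for $a\geq1$ and $1\leq c\leq l$, listed with multiplicities. Put
$${\bf a}_{\bf m}(\ulambda)=\sum_{j\geq1}(j-1)\big(\kappa_j(\ulambda)-\kappa_j(\uemptyset)\big).$$
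This sum is finite. Up to normalization, it is the ${\bf a}$-function of Ariki--Koike algebras \cite[\S 5.5]{GJ}. It is not a sum of weights over the nodes, but a convexity argument reduces it to that case.

\begin{Cor}\label{afunction}
An $l$-partition $\ulambda$ of rank $n$ belongs to $\Ug(n)$ if and only if there is a monomial such that
$$f_{i_N}^{(a_N)}\cdots f_{i_1}^{(a_1)}\uemptyset=\ulambda+\sum_{{\bf a}_{\bf m}(\umu)>{\bf a}_{\bf m}(\ulambda)}c_{\ulambda,\umu}\,\umu .$$
\end{Cor}
\begin{proof}
By Lemma \ref{converse}, it is enough to construct the monomial for $\ulambda\in\Ug(n)$. Put $B_\umu(t)=\sharp\{j\mid\kappa_j(\umu)>t\}$ and $\xi(x,c)=x+m_c-s_c$. Adding a node of content $x$ in component $c$ increases $B_\umu$ by the indicator function of $[\xi(x,c)-1,\xi(x,c))$. So, for $\umu\in\Pi^l(n)$, the function $\delta_\umu=B_\umu-B_\ulambda$ has bounded support and integral $0$. Hence
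\begin{equation}\label{convex}
{\bf a}_{\bf m}(\umu)-{\bf a}_{\bf m}(\ulambda)=\int_\R\left[\binom{B_\umu}2-\binom{B_\ulambda}2\right]dt=\int_\R B_\ulambda\,\delta_\umu\,dt+\frac12\int_\R\delta_\umu^2\,dt .
\end{equation}
For $\varepsilon>0$, define
$$\psi(x,c)=\int_{\xi(x,c)-1}^{\xi(x,c)}\big(\varepsilon t-B_\ulambda(t)\big)\,dt .$$
The integrand is strictly increasing. By \eqref{m}, $\xi$ orders the nodes of a given residue in the same way as their positions. So $\psi$ is admissible, and
$$\Psi(\umu)-\Psi(\ulambda)=\int_\R(\varepsilon t-B_\ulambda)\,\delta_\umu\,dt .$$
Since $\Pi^l(n)$ is finite, we can take $\varepsilon$ so small that $\Psi(\umu)<\Psi(\ulambda)$ implies $\int B_\ulambda\delta_\umu\geq0$. This inequality between the $\Psi$-values also implies $\int\delta_\umu^2>0$. By \eqref{convex}, the monomial given by Theorem \ref{main} has the required form.
\end{proof}

\subsection{Canonical bases}

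Let $e$ be finite. We pass to the quantum group of type $A^{(1)}_{e-1}$, with parameter $v$, and to the deformed Fock space of multicharge ${\bf s}$. We use the following known facts.
\begin{itemize}
\item The quantum divided powers act as in \eqref{action}, each term being multiplied by a power of $v$ \cite[Ch. 6]{GJ}.
\item The submodule generated by $\uemptyset$ has a bar-invariant canonical basis $G(\unu,{\bf s})$, indexed by the Uglov $l$-partitions, with $G(\unu,{\bf s})\in\unu+\sum_\umu v\Z_{\geq0}[v]\,\umu$. The positivity holds because the coefficients are parabolic Kazhdan--Lusztig polynomials \cite{Ug,KT}.
\item A monomial in the divided powers, applied to $\uemptyset$, is a combination of the $G(\unu,{\bf s})$ with bar-invariant coefficients in $\Z_{\geq0}[v,v^{-1}]$ \cite[Ch. 14]{Lu}.
\end{itemize}
Fix an admissible weight $\psi$. For each $\ulambda\in\Ug(n)$, choose a monomial as in Theorem \ref{main}(b), and let $A(\ulambda)$ be the vector it defines in the deformed Fock space.

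\begin{Cor}
For all $\ulambda\in\Ug(n)$, we have
$$A(\ulambda)=\ulambda+\sum_{\Psi(\umu)<\Psi(\ulambda)}c_{\ulambda,\umu}(v)\,\umu=G(\ulambda,{\bf s})+\sum_{\Psi(\unu)<\Psi(\ulambda)}b_{\ulambda,\unu}(v)\,G(\unu,{\bf s}),$$
with coefficients in $\Z_{\geq0}[v,v^{-1}]$.
\end{Cor}
\begin{proof}
The coefficients of $A(\ulambda)$ on the $l$-partitions lie in $\Z_{\geq0}[v,v^{-1}]$, and at $v=1$ they become those of Theorem \ref{main}. So the coefficient of $\ulambda$ is a power $v^d$, and all the other terms have smaller $\Psi$-value. Write $A(\ulambda)=\sum_\unu b_{\ulambda,\unu}G(\unu,{\bf s})$. By positivity, $b_{\ulambda,\unu}\neq0$ implies that $\unu$ occurs in $A(\ulambda)$. So the matrix $(b_{\ulambda,\unu})$ is triangular. The $A(\ulambda)$ are linearly independent, hence $b_{\ulambda,\ulambda}\neq0$. By positivity again, $v^d-b_{\ulambda,\ulambda}$ has nonnegative coefficients, so $b_{\ulambda,\ulambda}=v^d$. Bar-invariance gives $d=0$.
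\end{proof}

In particular, Corollary \ref{afunction} holds in the deformed Fock space too. The proofs of Propositions \ref{chain} and \ref{real} are constructive, so the vectors $A(\ulambda)$ can be computed. As in \cite{LLT}, one then obtains $G(\ulambda,{\bf s})$ by subtracting from $A(\ulambda)$ bar-invariant multiples of the $G(\unu,{\bf s})$ with $\Psi(\unu)<\Psi(\ulambda)$. This extends to every level and every multicharge the algorithms of \cite{J18,J19}; see \cite{Fa} for a different algorithm in the Kleshchev case.

\begin{thebibliography}{99}

\bibitem{AJ} \textsc{S. Ariki and N. Jacon}, Dipper--James--Murphy's conjecture for Hecke algebras of type $B_n$. In: Representation theory of algebraic groups and quantum groups, Progr. Math. 284, 17--32. arXiv:math/0703447.

\bibitem{AKT} \textsc{S. Ariki, V. Kreiman and S. Tsuchioka}, On the tensor product of two basic representations of $U_v(\widehat{sl}_e)$. Adv. Math. 218 (2008), 28--86.

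\bibitem{BBO} \textsc{P. Biane, P. Bougerol and N. O'Connell}, Littelmann paths and Brownian paths. Duke Math. J. 130 (2005), 127--167.

\bibitem{BEW} \textsc{J. Boretsky, C. Eur and L. Williams}, Polyhedral and tropical geometry of flag positroids. arXiv:2208.09131.

\bibitem{Bo} \textsc{C. Bowman}, The many integral graded cellular bases of Hecke algebras of complex reflection groups. Amer. J. Math. 144 (2022), 437--504.

\bibitem{CGG} \textsc{M. Chlouveraki, I. Gordon and S. Griffeth}, Cell modules and canonical basic sets for Hecke algebras from Cherednik algebras. Contemp. Math. 562 (2012), 77--89.

\bibitem{DJM} \textsc{R. Dipper, G. James and E. Murphy}, Hecke algebras of type $B_n$ at roots of unity. Proc. London Math. Soc. (3) 70 (1995), 505--528.

\bibitem{Fa} \textsc{M. Fayers}, An LLT-type algorithm for computing higher-level canonical bases. arXiv:0908.1749.

\bibitem{GL} \textsc{S. Gaussent and P. Littelmann}, LS galleries, the path model, and MV cycles. Duke Math. J. 127 (2005), 35--88.

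\bibitem{GJ} \textsc{M. Geck and N. Jacon}, Representations of Hecke algebras at roots of unity. Algebra and Applications 15, Springer, 2011.

\bibitem{GHJ} \textsc{T. Gerber, G. Hiss and N. Jacon}, Harish-Chandra series in finite unitary groups and crystal graphs. Int. Math. Res. Not. 22 (2015), 12206--12250.

\bibitem{H1} \textsc{J. Hu}, On a generalisation of the Dipper--James--Murphy conjecture. J. Combin. Theory Ser. A 118 (2011), 78--93.

\bibitem{H2} \textsc{J. Hu, K. Zhou and D. Wang}, On the generalised Dipper--James--Murphy conjecture in quantum characteristic $2$. Monatsh. Math. 181 (2016).

\bibitem{J04} \textsc{N. Jacon}, On the parametrization of the simple modules for Ariki--Koike algebras at roots of unity. J. Math. Kyoto Univ. 44 (2004), 729--767.

\bibitem{J18} \textsc{N. Jacon}, Kleshchev multipartitions and extended Young diagrams. Adv. Math. 339 (2018), 367--403.

\bibitem{J19} \textsc{N. Jacon}, Uglov bipartitions and extended Young diagrams. Electron. J. Combin. 26 (2019), no. 3, P3.14.

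\bibitem{JL} \textsc{N. Jacon and C. Lecouvey}, Keys and Demazure crystals for Kac--Moody algebras. arXiv:1909.09520.

\bibitem{JMMO} \textsc{M. Jimbo, K. Misra, T. Miwa and M. Okado}, Combinatorics of representations of $U_q(\widehat{\mathfrak{sl}}(n))$ at $q=0$. Comm. Math. Phys. 136 (1991), 543--566.

\bibitem{KT} \textsc{M. Kashiwara and T. Tanisaki}, Parabolic Kazhdan--Lusztig polynomials and Schubert varieties. J. Algebra 249 (2002), 306--325.

\bibitem{LLT} \textsc{A. Lascoux, B. Leclerc and J.-Y. Thibon}, Hecke algebras at roots of unity and crystal bases of quantum affine algebras. Comm. Math. Phys. 181 (1996), 205--263.

\bibitem{Li} \textsc{P. Littelmann}, A plactic algebra for semisimple Lie algebras. Adv. Math. 124 (1996), 312--331.

\bibitem{Lu} \textsc{G. Lusztig}, Introduction to quantum groups. Progr. Math. 110, Birkh\"auser, 1993.

\bibitem{Ug} \textsc{D. Uglov}, Canonical bases of higher-level $q$-deformed Fock spaces and Kazhdan--Lusztig polynomials. In: Physical combinatorics, Progr. Math. 191 (2000), 249--299.

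\end{thebibliography}
\end{document}
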